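\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\reg}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\pagestyle{plain}

\title{Invariant subalgebras of affine vertex algebras at every nonzero level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_k(\fg,B)$ be the universal affine vertex algebra of a finite-dimensional Lie algebra $\fg$ with a nondegenerate, symmetric, invariant form $B$, and let $G$ be a reductive group of automorphisms. Linshaw proved that $V_k(\fg,B)^G$ is strongly finitely generated for all $k$ outside a countable set. We give a short direct proof, based on Cramer's rule and a degree count for polynomials. It works for every $k\neq 0$, and it bounds the weights of the generators independently of $k$.
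\end{abstract}

\keywords{invariant theory; affine vertex algebra; reductive group action; orbifold; strong finite generation}
\maketitle

\section{Introduction}

A vertex algebra is {\it strongly finitely generated} when finitely many of its elements, together with their derivatives, yield a spanning set under iterated Wick products. The vertex algebra form of Hilbert's finiteness problem asks when this property passes from $\cV$ to $\cV^G$, for a reductive group $G$. Commutative algebra alone does not settle the question, because the classical limit of $\cV^G$ is typically not finitely generated as a differential ring \cite{BFH}.

Linshaw solved the problem for $\beta\gamma$-systems in \cite{LI}, and for Heisenberg algebras and affine vertex algebras of generic level in \cite{LII,LIII}. The proof in \cite{LIII} has three stages. A recursion for the quantum corrections of determinantal relations shows that the Heisenberg orbifold $\cH(n)^{O(n)}$ is strongly finitely generated. The representation theory of this orbifold, developed in \cite{LII}, then handles $\cH(n)^G$. Finally, a deformation in the level reaches the affine case, at the cost of an unspecified countable set of levels. The later treatments of reductive groups that we know of follow the same route; see \cite{CLI,CLII} and the survey \cite{LL}. For {\it finite} groups, Riesen \cite{R} recently solved the problem by a different method, for all simple, strongly finitely generated vertex algebras with a connected nonnegative grading.

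In this paper we prove the main theorem of \cite{LIII} without any of these three stages. Let $\fg$ be a complex Lie algebra of dimension $n\geq 1$, and let $B$ be a nondegenerate, symmetric, invariant bilinear form on $\fg$. Let $G$ be a reductive group, not necessarily connected, which acts algebraically on $\fg$ and preserves the bracket and $B$. These are the groups considered in \cite{LIII}. By classical theorems of Hilbert and Weyl, there is an integer $D\geq 1$ such that the $G$-invariant polynomials on any number of copies of $\fg$ are generated in degrees at most $D$. Our main result is the following.

\begin{thm}\label{main} For every $k\neq 0$, the vertex algebra $V_k(\fg,B)^G$ is strongly finitely generated. More precisely, it is strongly generated by its elements of weight at most
$$N_0=nD(4D+8n-7).$$
\end{thm}

This contains Theorem 1.1 of \cite{LIII}. The level $k=0$ cannot be included in general; see Section \ref{examples}.

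A strong generator of weight $N$ is detected by a linear functional $\ell$ that kills derivatives and Wick products of invariants. If we clear the poles from a product of $d$ currents and apply $\ell$, we get a homogeneous polynomial $F$ of degree $N+d(d-2)$. By Weyl's theorem only $d\leq D$ matters, so it is enough to bound the degree of $F$ in each variable. We do this in two steps. First, suppose that some of the currents in a product form an invariant tensor, and translate them together by $t$. The resulting polynomial in $t$ has degree bounded independently of $N$, and its top coefficient is explicit. Second, adjoin to our $d$ currents $2n$ more, which form a Gram determinant $\theta$. Translating $\theta$ recovers $F$ from the top coefficient. On the other hand, Cramer's rule rewrites the enlarged product as a sum of terms in which a chosen one of the original currents belongs to an invariant pair. Translating these pairs bounds the degree of $F$ in the chosen variable.

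The closest earlier argument is Riesen's, and we borrow from it. The pole-cleared products, Lemma \ref{reexpand}, and the first equation of Lemma \ref{cluster} are adapted from Section 3 of \cite{R}. The plan of adjoining auxiliary fields with a nonzero vacuum coefficient is also his. His auxiliary fields are indexed by the elements of $G$, and his bound comes from averaging identities and a computation of supports, which require $G$ to be finite. What is new here is the use of $\theta$ together with the second equation of Lemma \ref{cluster}, a first-order form of the cluster property of quantum field theory. The idea of deriving differential equations from functionals of this kind appears earlier in the work of Huang \cite{H} and Miyamoto \cite{M}. Weyl's theorem and determinantal identities were brought to this problem by Linshaw \cite{LI,LII,LIII}. Our proof quotes no result from these papers. It uses only the basic identities of vertex algebras and Theorem \ref{weyl} below.

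Because $N_0$ does not depend on $k$, the deformable $\cW$-algebras of Corollary 1.2 of \cite{LIII} can be taken to be the full invariant subalgebras at all nonzero levels.

\begin{cor}\label{maincor} There is a finite set of homogeneous elements, independent of $k$, which strongly generates $V_k(\fg,B)^G$ for all $k\neq 0$. The structure constants in their operator products can be chosen in $\C[k,k^{-1}]$.
\end{cor}

\section{Vertex algebras and strong generators}

We refer to \cite{K,FBZ} for the basic theory. We write $\vac$ for the vacuum, $\partial$ for the translation operator, and $Y(a,t)b=\sum_{j}(a\circ_j b)\,t^{-j-1}$. The Wick product is $\wick{ab}=a\circ_{-1}b$. Besides locality and translation covariance, we need the identities
\begin{equation}\label{basic}
Y(a,t)\vac=e^{t\partial}a,\qquad j!\; a\circ_{-j-1}b=\wick{(\partial^j a)b}\quad (j\geq 0),
\end{equation}
\begin{equation}\label{iterate}
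(\wick{ab})\circ_{-s}c=\sum_{j\geq 0}a\circ_{-1-j}(b\circ_{j-s}c)+\sum_{j\geq 0}b\circ_{-s-1-j}(a\circ_j c).
\end{equation}

Let $\cA=\bigoplus_{N\geq 0}\cA[N]$ be a vertex algebra graded by weight, with $\cA[0]=\C\vac$, and let $\cA_+=\bigoplus_{N>0}\cA[N]$. Following Li \cite{LiI}, define the graded subspace
$$C_1(\cA)=\text{span}\{\partial a,\ \wick{ab}\ |\ a,b\in\cA_+\}.$$
The next criterion is well known, and we include the proof for completeness.

\begin{lemma}\label{criterion} If $\cA[N]\subset C_1(\cA)$ for all $N>N_0$, then $S=\bigoplus_{N=1}^{N_0}\cA[N]$ strongly generates $\cA$.
\end{lemma}

\begin{proof} Let $J$ be the span of the elements $u\circ_{-s}c$ with $u\in S$, $s\geq 1$ and $c\in\cA$. We claim that $a\circ_{-s}c\in J$ for all homogeneous $a\in\cA_+$ and all such $s,c$. This is clear if $a\in S$. Otherwise $a$ is a sum of terms $\partial a'$ and $\wick{a'a''}$ with $a',a''\in\cA_+$ of smaller weight, and the claim follows from \eqref{basic} and \eqref{iterate} by induction on weight. In particular $a=a\circ_{-1}\vac\in J$. Thus $a$ is a sum of terms $\wick{(\partial^j u)c}$ with $u\in S$ and $c$ of smaller weight than $a$. A second induction on weight finishes the proof.
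\end{proof}

From now on, $\cV=V_k(\fg,B)$ and $\cA=\cV^G$. The currents $X^{\xi}(z)=\sum_j X^{\xi}(j)z^{-j-1}$, for $\xi\in\fg$, satisfy $(z-w)^2[X^{\xi}(z),X^{\eta}(w)]=0$ and
\begin{equation}\label{ope}
\begin{split}
(z-w)^2X^{\xi}(z)X^{\eta}(w)={}&kB(\xi,\eta)+(z-w)X^{[\xi,\eta]}(w)\\
&+(z-w)^2\,\wick{X^{\xi}(z)X^{\eta}(w)}.
\end{split}
\end{equation}
The space $\cV$ is spanned by the vectors
\begin{equation}\label{pbw}
X^{\eta_1}(-j_1)\cdots X^{\eta_r}(-j_r)\vac,\qquad j_1,\dots,j_r\geq 1,
\end{equation}
of weight $j_1+\cdots+j_r$. Each weight space is a finite-dimensional $G$-module. Let $\epsilon:\cV\to\C$ be the coefficient of $\vac$, and let $\rho:\cV\to\cA$ be the Reynolds operator, that is, the $G$-equivariant projection. For $a\in\cA$ the operators $a\circ_j$ commute with $G$, and hence with $\rho$.

Let $\cV_{(d)}$ be the span of the vectors \eqref{pbw} with $r\leq d$. The Wick product makes $\text{gr}(\cV)=\bigoplus_d\cV_{(d)}/\cV_{(d-1)}$ a commutative ring \cite{LiII}. The Poincar\'e-Birkhoff-Witt theorem identifies it, $G$-equivariantly, with $\Sym\bigoplus_{j\geq 1}\fg_j$, where each $\fg_j$ is a copy of $\fg$.

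\section{Input from classical invariant theory}

By Hilbert's theorem, the invariants of $G$ on $n$ copies of $\fg$ are finitely generated. By Weyl's theorem (Theorem 2.5A of \cite{W}), the polarizations of these generators generate the invariants on any number of copies. Polarization preserves degree, so we have the following.

\begin{thm}[Hilbert, Weyl]\label{weyl} There is an integer $D\geq 1$ such that the ring $(\Sym\bigoplus_{j\geq 1}\fg_j)^G$ is generated by homogeneous elements of degree at most $D$.
\end{thm}

\begin{lemma}\label{length} We have $\cA=C_1(\cA)+(\cA\cap\cV_{(D)})$.
\end{lemma}

\begin{proof} Let $a\in\cA\cap\cV_{(d)}$ with $d>D$. Its image in $\cV_{(d)}/\cV_{(d-1)}$ is a sum of products of two homogeneous invariants, of positive degrees $d_i$ and $d-d_i$. Using $\rho$, lift these to $b_i\in\cA_+\cap\cV_{(d_i)}$ and $c_i\in\cA_+\cap\cV_{(d-d_i)}$. Then $a-\sum_i\wick{b_ic_i}$ lies in $\cA\cap\cV_{(d-1)}$, and we conclude by induction on $d$.
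\end{proof}

It will be convenient to label tensor factors by formal variables. For a finite set $Z$ of variables, let $T(Z)=\bigotimes_{z\in Z}\fg$, and write $\eta(z)$ for a vector $\eta\in\fg$ placed in the factor labelled $z$. Thus $T(Z)$ is the multilinear part of the commutative polynomial ring $\Sym\bigoplus_{z\in Z}\fg$. If $U$ and $Z$ are disjoint, then $f\in T(U)$ and $g\in T(Z)$ have a product $fg=gf\in T(U\cup Z)$.

Fix an orthonormal basis $\xi_1,\dots,\xi_n$ of $\fg$, and a set $W=\{x_1,\dots,x_n,y_1,\dots,y_n\}$ of $2n$ variables. Since $G$ preserves $B$, the tensors
$$q(x,y)=\sum_{a=1}^n\xi_a(x)\xi_a(y),\qquad \theta=\det[q(x_i,y_j)]=\det[\xi_a(x_i)]\,\det[\xi_a(y_j)]$$
are $G$-invariant. Note that $\theta\in T(W)$.

\begin{lemma}\label{cramer} Let $Z$ be disjoint from $W$, let $g\in T(Z)$, and let $z\in Z$. Then
$$\theta g=\sum_{j=1}^n q(z,y_j)\,g_j\qquad\text{for some}\quad g_j\in T\big((W\cup Z)\setminus\{z,y_j\}\big).$$
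\end{lemma}

\begin{proof} Apply Cramer's rule to the $n$ linear equations $\sum_a\xi_a(y_j)\xi_a(z)=q(z,y_j)$ in the unknowns $\xi_a(z)$. This gives
$$\det[\xi_a(y_j)]\;\xi_b(z)=\sum_{j=1}^n q(z,y_j)\,c_{jb},$$
where the cofactor $c_{jb}$ is multilinear in the labels $y_i$ with $i\neq j$. Write $g=\sum_b\xi_b(z)h_b$ with $h_b\in T(Z\setminus\{z\})$, and take $g_j=\det[\xi_a(x_i)]\sum_b c_{jb}h_b$.
\end{proof}

\section{The structure of products of currents}

For $Z=\{z_1,\dots,z_r\}$ and $g=\eta_1(z_1)\cdots\eta_r(z_r)\in T(Z)$, define
\begin{equation}\label{defreg}
\reg{g}=\prod_{i<j}(z_i-z_j)^2\;X^{\eta_1}(z_1)\cdots X^{\eta_r}(z_r)\vac .
\end{equation}
By locality, this does not depend on the order in which the currents are written. Any one of them can be moved next to the vacuum, so no variable occurs with a negative exponent. We obtain a $G$-equivariant linear map $T(Z)\to\cV[[Z]]$, $g\mapsto\reg{g}$. The prefactor in \eqref{defreg} has degree $r(r-1)$, and $X^{\eta}(-j)$ is the coefficient of $z^{j-1}$ in $X^{\eta}(z)$. Therefore
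\begin{equation}\label{degree}
\text{the weight $N$ part of $\reg{g}$ is homogeneous of degree $N+r(r-2)$.}
\end{equation}
Linear maps, including $Y(\,\cdot\,,t)$, will be applied to such series coefficientwise.

\begin{lemma}\label{reexpand} Let $U$ and $Z$ be disjoint, $f\in T(U)$ and $g\in T(Z)$. Let $\tau$ be the substitution $u\mapsto u+t$ for all $u\in U$. In $\cV((t))[[U\cup Z]]$ we have
$$\tau\reg{fg}=\Pi\cdot Y(\reg{f},t)\reg{g},\qquad \Pi=\prod_{u\in U,\ z\in Z}(t+u-z)^2.$$
\end{lemma}

\begin{proof} We may assume that $g$ is a monomial, and write \eqref{defreg} as $\reg{g}=\Phi\vac$, where $\Phi$ is the product of the prefactor and the currents. Translation covariance gives $\tau\reg{f}=e^{t\partial}\reg{f}=Y(\reg{f},t)\vac$. Writing the currents labelled by $U$ last, we get
$$\tau\reg{fg}=\Pi\cdot\Phi\, Y(\reg{f},t)\vac.$$
Now fix $p$, and work modulo terms of degree greater than $p$ in the variables $U$. Only finitely many coefficients of $\reg{f}$ remain. By locality, $\Phi$ and $Y(\reg{f},t)$ then commute after multiplication by $\prod_{z\in Z}(t-z)^M$ for large $M$. So the two sides of the lemma agree after multiplication by this polynomial. It is a unit in $\C((t))[[U\cup Z]]$ and can be cancelled. Since $p$ is arbitrary, the lemma follows.
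\end{proof}

The hypothesis on the level enters the proof of Theorem \ref{main} only through the next lemma.

\begin{lemma}\label{vev} If $k\neq 0$, the polynomial $\epsilon\reg{\theta}$ is nonzero.
\end{lemma}

\begin{proof} We have $\theta=\sum_{\sigma,\pi\in S_n}\sgn(\sigma\pi)\prod_i\xi_{\sigma(i)}(x_i)\,\xi_{\pi(i)}(y_i)$. Write the currents in the order $x_1,y_1,\dots,x_n,y_n$. By \eqref{ope}, the factor $(x_i-y_i)^2X^{\xi_a}(x_i)X^{\xi_b}(y_i)$ becomes $k\delta_{a,b}$ at $x_i=y_i$. If we set $x_i=y_i$ for all $i$, only the terms with $\sigma=\pi$ survive, and $\reg{\theta}$ becomes $n!\,k^n\prod_{i<j}(y_i-y_j)^8\,\vac$.
\end{proof}

\section{Invariant subalgebras at nonzero level}

Fix $N\geq 1$, and let $\ell$ be a linear functional on $\cA[N]$ which vanishes on $C_1(\cA)\cap\cA[N]$. Extend it to $\cA$ by zero in the other weights, and then to $\cV$ by composing with $\rho$. Thus
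$$\ell\circ\rho=\ell,\qquad \ell(\vac)=0,\qquad \ell(C_1(\cA))=0.$$
By \eqref{degree}, $\ell\reg{g}$ and $\epsilon\reg{g}$ are homogeneous polynomials for every tensor $g$. We write $\partial_z$ for the partial derivative with respect to a variable $z$, and $\partial_U=\sum_{u\in U}\partial_u$.

\begin{lemma}\label{cluster} Let $U$ and $Z$ be disjoint, and let $e=2|U||Z|$. For $f\in T(U)^G$ and any $g\in T(Z)$,
$$\partial_U^{\,e+1}\,\ell\reg{fg}=0,\qquad\quad \frac{1}{e!}\,\partial_U^{\,e}\,\ell\reg{fg}=\ell\reg{f}\,\epsilon\reg{g}+\epsilon\reg{f}\,\ell\reg{g}.$$
\end{lemma}

\begin{proof} We first show that for $a\in\cA$ and $b\in\cV$,
\begin{equation}\label{infinity}
\ell(Y(a,t)b)\ \in\ \ell(a)\epsilon(b)+\epsilon(a)\ell(b)+t^{-1}\C[t^{-1}].
\end{equation}
Replacing $b$ by $\rho(b)$ changes neither side, so we may assume that $b\in\cA$. By linearity there are three cases. If $a=\vac$, the left side is $\ell(b)$. If $a\in\cA_+$ and $b=\vac$, it is $\ell(e^{t\partial}a)=\ell(a)$. If $a,b\in\cA_+$, the coefficient of $t^j$ in $Y(a,t)b$ lies in $C_1(\cA)$ for all $j\geq 0$, by \eqref{basic}. In each case \eqref{infinity} holds.

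Since $f$ is invariant, the coefficients of $\reg{f}$ lie in $\cA$. Apply $\ell$ to Lemma \ref{reexpand}, and use Taylor's formula on the left and \eqref{infinity} on the right. We obtain
$$\sum_{j\geq 0}\frac{t^j}{j!}\,\partial_U^{\,j}\,\ell\reg{fg}=\Pi\cdot\big(\ell\reg{f}\,\epsilon\reg{g}+\epsilon\reg{f}\,\ell\reg{g}+E\big),$$
where $E$ contains only negative powers of $t$. As a polynomial in $t$, $\Pi$ is monic of degree $e$. Now compare the coefficients of $t^{e+1}$ and $t^e$.
\end{proof}

\begin{lemma}\label{key} Let $k\neq 0$ and $d\geq 1$, and put $m=4d+8n-7$. If $N>dnm$, then $\ell$ vanishes on all vectors \eqref{pbw} with $r=d$.
\end{lemma}

\begin{proof} Let $Z=\{z_1,\dots,z_d\}$ be disjoint from $W$, and let $g=\eta_1(z_1)\cdots\eta_d(z_d)$. Fix $z\in Z$, and consider the differential operator
$$P=\prod_{j=1}^n(\partial_z+\partial_{y_j})^m .$$
Write $\theta g=\sum_j q(z,y_j)g_j$ as in Lemma \ref{cramer}. The tensor $q(z,y_j)$ is invariant and has two factors, while $g_j$ has $d+2n-2$ factors. Since $m=4(d+2n-2)+1$, the first equation of Lemma \ref{cluster} says that $(\partial_z+\partial_{y_j})^m$ kills $\ell\reg{q(z,y_j)g_j}$. Hence
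$$P\,\ell\reg{\theta g}=0.$$
Apply $\partial_W^{\,4nd}$, which commutes with $P$. By the second equation of Lemma \ref{cluster} with $f=\theta$,
\begin{equation}\label{pde}
P\big(\ell\reg{\theta}\,\epsilon\reg{g}\big)+P\big(\epsilon\reg{\theta}\,\ell\reg{g}\big)=0.
\end{equation}

We extract from \eqref{pde} the part of degree $h=2n(2n-2)$ in the variables $W$. By \eqref{degree}, $\ell\reg{\theta}$ is homogeneous of degree $h+N$. Since $P$ has order $nm<N$, the first term contributes nothing. In the second term, $\epsilon\reg{\theta}$ is homogeneous of degree $h$, and every monomial of $P$ other than $\partial_z^{nm}$ lowers the degree in $W$. What remains is
$$\epsilon\reg{\theta}\cdot\partial_z^{nm}\,\ell\reg{g}=0.$$
By Lemma \ref{vev}, $\ell\reg{g}$ has degree less than $nm$ in $z$. This holds for each $z\in Z$, so $\ell\reg{g}$ has total degree at most $d(nm-1)$. But by \eqref{degree} it is homogeneous of degree
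$$N+d(d-2)\geq N-d>d(nm-1).$$
Therefore $\ell\reg{g}=0$. Cancelling $\prod_{i<j}(z_i-z_j)^2$ in the field $\C((z_1))\cdots((z_d))$, we get $\ell(X^{\eta_1}(z_1)\cdots X^{\eta_d}(z_d)\vac)=0$. The vectors in question occur as coefficients of $X^{\eta_1}(z_1)\cdots X^{\eta_d}(z_d)\vac$, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $N>N_0$. Any functional $\ell$ as above kills $\vac$, and Lemma \ref{key} applies for $d=1,\dots,D$, so $\ell$ vanishes on $\cV_{(D)}$. By Lemma \ref{length}, $\ell$ vanishes on $\cA$. This shows that $\cA[N]\subset C_1(\cA)$. By Lemma \ref{criterion}, $\cA$ is strongly generated by the finite-dimensional space $\bigoplus_{N=1}^{N_0}\cA[N]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}] As a graded $G$-module, $\cV$ is the enveloping algebra of $t^{-1}\fg[t^{-1}]$. So $\cV$ and $\cA$ are fixed graded vector spaces, whose circle products depend polynomially on $k$. Choose a homogeneous basis $a_1,\dots,a_r$ of $\bigoplus_{N=1}^{N_0}\cA[N]$. For any $N$, the normally ordered monomials of weight $N$ in the $a_i$ and their derivatives form a finite subset of $\C[k,k^{-1}]\otimes\cA[N]$. By Theorem \ref{main} they span $\cA[N]$ at every nonzero value of $k$, so by Nakayama's lemma they generate this $\C[k,k^{-1}]$-module. In particular each $a_i\circ_j a_l$ is a combination of such monomials with coefficients in $\C[k,k^{-1}]$.
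\end{proof}

\section{Three concrete examples}\label{examples}

Take $\fg=\mathfrak{sl}_2$ and $G=SL(2)$, which acts through $SO(3)$. The classical invariants are generated by inner products and $3\times 3$ determinants \cite{W}, so $n=D=3$. Thus $V_k(\mathfrak{sl}_2)^{SL(2)}$ is strongly generated in weights at most $261$ for all $k\neq 0$, including the critical level. The bound obtained in \cite{LIII}, for generic $k$, is $327$.

Next, take $\fg$ abelian, $k=1$ and $G=O(n)$, so that $D=2$. Then $\cH(n)^{O(n)}$ is strongly generated in weights at most $2n(8n+1)$. This has the same order of growth as the sharp value $n^2+3n$ conjectured in \cite{LII}. Our argument does not prove that conjecture.

Finally, take $\fg=\C$, $G=\{\pm 1\}$ and $k=0$. Then $\cV$ is a commutative polynomial ring, and $\cA$ consists of the polynomials of even degree. The quadratic part of $C_1(\cA)$ consists of the derivatives of quadratics. The space of quadratics has dimension $j+1$ in weight $2j+2$, but only $j$ in weight $2j+1$. Hence $\cA[2j+2]\not\subset C_1(\cA)$ for all $j\geq 0$. A finite strong generating set would force $\cA[N]\subset C_1(\cA)$ for large $N$, so none exists, and the hypothesis $k\neq 0$ in Theorem \ref{main} cannot be dropped.

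\end{document}
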